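\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemm}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks

\title{Jackson integral representations and $q$-difference systems for Kajihara's series $W^{M,N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express Kajihara's $q$-hypergeometric series $W^{M,N}$, for all $M,N\ge1$ and with free argument, as an $(N+1)$-fold Jackson integral.
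At the balanced value of the argument this reduces to an $(N-1)$-fold integral, whose case $N=2$ is due to Nobukawa.
In both situations we construct an explicit $q$-difference system and prove that its rank is the smallest possible.
The rank is $(M+1)\binom{M+N}{M}$ for free argument and $\binom{M+N-1}{M}$ at the balanced value.
\end{abstract}

\section{Introduction}
The Gauss hypergeometric function can be described by a series, by Euler's integral
\begin{align}
{}_2F_1(\alpha,\beta;\gamma;x)=\frac{\Gamma(\gamma)}{\Gamma(\alpha)\Gamma(\gamma-\alpha)}\int_0^1t^{\alpha-1}(1-t)^{\gamma-\alpha-1}(1-xt)^{-\beta}dt,
\end{align}
or by a differential equation of order two.
For the very well-poised series ${}_8W_7$, the place of Euler's integral is taken by Bailey's formula \cite[(2.10.19)]{GR}.

Kajihara's series $W^{M,N}$ \cite{Kaji,KN} is an $M$-fold extension of ${}_{2N+4}W_{2N+3}$.
Its argument $z$ has a distinguished value $d$, which we call balanced.
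For $N=1$ and $z=d$ it is evaluated by Milne's $U(n)$ ${}_6\varphi_5$ summation (see \cite{Sch}).
For $N=2$ and $z=d$, Nobukawa \cite{N} wrote it as a single Jackson integral and found a $q$-difference system $q$-$RP^M$ of rank $M+1$ for it.
The connection problem for that system was solved in \cite{FN}.
For general $N$ and $z=d$, the series is known to equal a finite multiple sum when it terminates \cite[Proposition 6.1]{Kaji} and when it is of Karlsson--Minton type \cite{Ro}.

In this paper we remove both restrictions $N=2$ and $z=d$ from the two main theorems of \cite{N}.
Theorem \ref{thmz} represents $W^{M,N}$ with free argument by an $(N+1)$-fold Jackson integral.
Theorem \ref{thmd} shows that at $z=d$ the series is an explicit multiple of
\begin{align}\label{introint}
\int\Delta(t)\,\frac{(\alpha t_1\cdots t_{N-1})_\infty}{(\beta t_1\cdots t_{N-1})_\infty}\prod_{i=1}^{N-1}\prod_{j=1}^{M+N}\frac{(a_jt_i)_\infty}{(b_jt_i)_\infty}\,d_qt
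\qquad\Bigl(\alpha\prod_ja_j=q^N\beta\prod_jb_j\Bigr).
\end{align}
Neither dimension depends on $M$.
Theorem \ref{thmsys} gives a system of rank $\binom{M+N-1}{M}$ for \eqref{introint}, and Theorem \ref{thmbasis} gives a basis of its solutions.
Theorem \ref{thmorder} shows that the equation of least order in $z$ satisfied by $W^{M,N}$ has order exactly $(M+1)\binom{M+N}{M}$.
That Jackson integrals satisfy some holonomic system is expected from Aomoto's general theory \cite{Ao}.
The point here is that the systems are explicit, and that the series itself satisfies no system of smaller rank.

The paper is organized as follows.
Section \ref{secpre} contains notation, Kajihara's Euler transformation and a lemma on linear independence.
Section \ref{secint} treats the integrals and the system at $z=d$, and section \ref{secz} treats the system for free $z$.
Section \ref{secsum} lists remaining problems.
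Convergence is checked in Appendix \ref{app}.

\section{Preliminaries}\label{secpre}
Fix $q$ with $0<|q|<1$. We write
\begin{align*}
&(x)_\infty=\prod_{i\ge0}(1-xq^i),\quad (x)_l=\frac{(x)_\infty}{(xq^l)_\infty},\quad \Delta(x)=\prod_{i<j}(x_i-x_j),\quad T_xf(x)=f(qx),\\
&\int_0^\tau f(t)d_qt=(1-q)\sum_{k\ge0}f(\tau q^k)\tau q^k,\qquad \int_{\tau'}^{\tau}=\int_0^\tau-\int_0^{\tau'},
\end{align*}
and $|l|$ for the sum of the entries of a multi-index.
Let $M,N\ge1$, $n=M+N$ and $I=\{1,\dots,M\}$.
The parameters are $a=(a_1,\dots,a_n)$, $b=(b_1,\dots,b_n)$ and $c$.
In identities they are nonzero numbers for which no denominator vanishes.
In statements on ranks they are independent variables.
For $S\subset\{1,\dots,n\}$ put $a_S=\prod_{j\in S}a_j$ and $b_S=\prod_{j\in S}b_j$. Let
\begin{align*}
&A=\prod_{j=1}^na_j,\quad B=\prod_{j=1}^nb_j,\quad d=\frac{q^NB}{A},\quad \xi=\frac{a_I}{c},\quad \alpha=\frac{qB}{\xi},\quad \beta=\frac{A}{q^{N-1}\xi},\\
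&\psi(t)=\prod_{j=1}^n\frac{(a_jt)_\infty}{(b_jt)_\infty},\qquad \tau_r=\frac{q}{a_{M+r}}\quad(1\le r\le N).
\end{align*}
Note that $\alpha=d\beta$.
For $l\in\Z_{\ge0}^M$ and $k\in\Z_{\ge0}^N$ we put $y_i=a_iq^{l_i}$, $t_r=\tau_rq^{k_r}$ and
\begin{align}
&w_i(m)=\prod_{j=1}^n\frac{(a_i/b_j)_m}{(qa_i/a_j)_m},\qquad F_l=\frac{\Delta(y)}{\Delta(a_1,\dots,a_M)}\prod_{i=1}^Mw_i(l_i),\qquad P_L=\prod_{j=1}^n\frac{(ca_j)_L}{(qcb_j)_L},\\
&G_k=\frac{\Delta(t)}{\Delta(\tau)}\prod_{r=1}^N\prod_{j=1}^n\frac{(qb_j/a_{M+r})_{k_r}}{(qa_j/a_{M+r})_{k_r}}=\frac{\Delta(t)}{\Delta(\tau)}\prod_{r=1}^N\frac{\psi(t_r)}{\psi(\tau_r)}.
\end{align}

\begin{defn}[\cite{Kaji}]
Kajihara's series is
\begin{align}\label{defW}
W(z)=\sum_{l\in\Z_{\ge0}^M}z^{|l|}P_{|l|}F_l\prod_{i=1}^M\frac{1-cq^{|l|}y_i}{1-ca_i}\qquad(|z|<1).
\end{align}
In the notation of \cite{N} it is $W^{M,N}(\{a_i\}_{i\le M};c;\{1/b_j\}_{j\le n};\{ca_{M+r}\}_{r\le N};z)$, so there is no condition on the parameters.
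\end{defn}

\begin{prop}[Euler transformation {\cite[Theorem 1.1]{Kaji}}]
As power series in $\zeta$,
\begin{align}\label{euler}
\sum_{l\in\Z_{\ge0}^M}F_l\,\zeta^{|l|}=\frac{(\zeta/d)_\infty}{(\zeta)_\infty}\sum_{k\in\Z_{\ge0}^N}G_k\,(\zeta/d)^{|k|}.
\end{align}
\end{prop}

Apart from this, we quote only the $q$-binomial theorem and the $q$-Gauss sum.
With $\cA(y)=\prod_j(1-y/a_j)$ and $\cB(y)=\prod_j(1-y/b_j)$ we have
\begin{align}\label{wrec}
w_i(m+1)\,\cA(a_iq^{m+1})=w_i(m)\,\cB(a_iq^m),\qquad \cA(a_i)=0.
\end{align}
All our lower bounds for ranks rest on the next lemma, in which $n=M$ is allowed.

\begin{lemm}\label{lemind}
Let $h(y_1,\dots,y_M)$ be a symmetric polynomial over $\C(a,b,\zeta)$ of degree at most $n-M$ in each variable.
If $\sum_l\zeta^{|l|}F_l\,h(y)=0$, then $h=0$.
\end{lemm}
\begin{proof}
Put $f_i=\sum_mw_i(m)\zeta^m$.
Since $\Delta(y)h(y)$ has degree less than $n$ in each variable, it suffices to show that the products $\prod_{i=1}^M(a_iT_\zeta)^{k_i}f_i$ $(0\le k_i<n)$ are linearly independent over $\C(a,b,\zeta)$.
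We use induction on $M$ with $n$ fixed, the case $M=0$ being trivial.

Write a relation as $\sum_{k<n}C_k\,(a_MT_\zeta)^kf_M=0$, where each $C_k$ is a combination of the products for $f_1,\dots,f_{M-1}$ with coefficients in $\C[a,b,\zeta]$.
Specialize $b_i=a_iq^{m_i}$ for $i<M$, with arbitrary $m_i\in\Z_{\ge0}$.
Then $f_1,\dots,f_{M-1}$, and hence the $C_k$, become polynomials in $\zeta$.
If they are not all zero, the relation reads
\[
\sum_{s=0}^e\zeta^s\,\Pi_s(a_MT_\zeta)f_M=0,\qquad \deg\Pi_s<n,\quad \Pi_e\ne0.
\]
Take the coefficient of $\zeta^{m+e}$ and divide by $w_M(m)\ne0$. By \eqref{wrec},
\[
\sum_{s=0}^e\Pi_s(q^{e-s}y)\prod_{k=0}^{e-s-1}\frac{\cB(q^ky)}{\cA(q^{k+1}y)}=0
\]
holds for all $y=a_Mq^m$, and therefore identically in $y$.
No denominator vanishes at $y=b_j$, because $m_i\ge0$.
Thus $\Pi_e$ has the $n$ distinct roots $b_1,\dots,b_n$, a contradiction.

So $C_k$ vanishes under all these specializations.
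Its Taylor coefficients are Laurent polynomials in $b$, so $C_k=0$ identically, and the induction hypothesis applies.
\end{proof}

\section{Integral representation for $W^{M,N}$ and corresponding $q$-difference system}\label{secint}

\subsection{Integral representation for $W^{M,N}$}
We put
\begin{align}
\Lambda=\frac{\psi(qc)}{\Delta(\tau)}\prod_{r=1}^N\frac{1-ca_{M+r}}{\psi(\tau_r)}.
\end{align}

\begin{thm}\label{thmz}
For $|z|<\min(1,|d|)$ we have
\begin{align}
W(z)=\Bigl(1-\frac zd\Bigr)\sum_{m\ge0}\sum_{k\in\Z_{\ge0}^N}z^m\Bigl(\frac zd\Bigr)^{|k|}\frac{(q/d)_m}{(q)_m}G_k\prod_{j=1}^n\frac{(qca_j)_{m+|k|}}{(qcb_j)_{m+|k|}}\prod_{r=1}^N\frac{1-ca_{M+r}}{1-ca_{M+r}q^{m+|k|-k_r}}.\label{serz}
\end{align}
Equivalently, with $z=q^\sigma$ and $d=q^\delta$,
\begin{align}
\notag W(z)&=\frac{(1-z/d)(q/d)_\infty\Lambda}{(1-q)^{N+1}(q)_\infty}\int_0^{qc}\frac{d_qs}{s}\int_0^{\tau_1}d_qt_1\cdots\int_0^{\tau_N}d_qt_N\\
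&\quad\times\Bigl(\frac s{qc}\Bigr)^\sigma\frac{\Delta(t)}{\psi(s)}\,\frac{(qs/(\beta t_1\cdots t_N))_\infty}{(qs/(\alpha t_1\cdots t_N))_\infty}\prod_{r=1}^N\Bigl(\frac{t_r}{\tau_r}\Bigr)^{-\delta}\frac{\psi(t_r)}{t_r-s},\label{intz}
\end{align}
where $(q^k)^\sigma=z^k$ and $(q^k)^{-\delta}=d^{-k}$.
\end{thm}
\begin{proof}
Apply \eqref{euler} with $N+1$ in place of $N$ and with $(a_{n+1},b_{n+1})=(q/x,1/(qx))$.
Then $d$ becomes $d/q$, and $F_l$ is multiplied by $\prod_i(1-xy_i)/(1-xa_i)$.
On the right there is a new summation index $e$, and $G_k$ is multiplied by
\[
\frac{(q^{-1})_e}{(q)_e}\prod_{j=1}^n\frac{(b_jx)_e}{(a_jx)_e}\prod_{r=1}^N\frac{(q^{k_r+1}-q^ea_{M+r}x)(1-a_{M+r}x)}{(q^{k_r}-a_{M+r}x)(q^{k_r+1}-a_{M+r}x)}.
\]
Only $e=0,1$ contribute, and we get
\begin{align}\label{twoterm}
\sum_lF_l\,\zeta^{|l|}\prod_{i=1}^M(1-xy_i)=H(\zeta,x)\prod_{j=1}^n(1-a_jx)-\frac\zeta d\,H(\zeta,x/q)\prod_{j=1}^n(1-b_jx),
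\end{align}
where
\[
H(\zeta,x)=\frac{(q\zeta/d)_\infty}{(\zeta)_\infty}\sum_k\frac{G_k\,(\zeta/d)^{|k|}}{\prod_r(1-a_{M+r}xq^{-k_r})}.
\]
Let $H_L$ be the coefficient of $\zeta^L$ in $H(\zeta,cq^L)$, and let $Q_L=P_L\prod_j(1-ca_jq^L)$.
Then $P_L\prod_j(1-cb_jq^L)=Q_{L-1}$ for $L\ge1$.
Take the coefficient of $\zeta^L$ in \eqref{twoterm}, put $x=cq^L$, multiply by $z^LP_L$ and sum over $L$.
With $Q_{-1}H_{-1}=0$, this gives
\[
W(z)\prod_{i=1}^M(1-ca_i)=\sum_{L\ge0}z^L\bigl(Q_LH_L-d^{-1}Q_{L-1}H_{L-1}\bigr)=\Bigl(1-\frac zd\Bigr)\sum_{L\ge0}z^LQ_LH_L.
\]
Expanding $H_L$ by the $q$-binomial theorem, we obtain \eqref{serz}.

In \eqref{intz} put $s=cq^{L+1}$ and $t_r=\tau_rq^{k_r}$.
Then $s/t_r=ca_{M+r}q^{L-k_r}$ and $s/(\beta t_1\cdots t_N)=q^m$, where $m=L-|k|$.
The terms with $m<0$ vanish, and the others are those of \eqref{serz}.
\end{proof}

Next we specialize to $z=d$. Put
\begin{align}\label{omega}
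\omega(t_1,\dots,t_{N-1})=\Delta(t_1,\dots,t_{N-1})\frac{(\alpha t_1\cdots t_{N-1})_\infty}{(\beta t_1\cdots t_{N-1})_\infty}\prod_{i=1}^{N-1}\psi(t_i).
\end{align}
For $J=\{j_1<\dots<j_N\}\subset\{1,\dots,n\}$ we define
\begin{align}
\Phi_J=\int_{q/a_{j_2}}^{q/a_{j_1}}d_qt_1\int_{q/a_{j_3}}^{q/a_{j_2}}d_qt_2\cdots\int_{q/a_{j_N}}^{q/a_{j_{N-1}}}d_qt_{N-1}\ \omega,\qquad \Phi=\Phi_{\{M+1,\dots,n\}}.
\end{align}
These are meromorphic functions of $(a,b,\xi)\in(\C^\times)^{2n+1}$.
Since $\omega$ is skew-symmetric,
\begin{align}\label{alt}
\Phi=\sum_{r=1}^N(-1)^{N-r}\int_0^{\tau_1}\cdots\widehat{\int_0^{\tau_r}}\cdots\int_0^{\tau_N}\omega\,d_qt,
\end{align}
where the hat means omission.

\begin{thm}\label{thmd}
If $|d|<1$, then
\begin{align}\label{intd}
W(d)=\frac{(q)_\infty\,\Lambda}{(1-q)^{N-1}(d)_\infty}\,\Phi.
\end{align}
\end{thm}
\begin{proof}
The coefficient of $z^L$ in $W(z)/(1-z/d)$, multiplied by $d^L$, is the $L$-th partial sum of $W(d)$.
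Hence \eqref{serz} gives
\begin{align}\label{lim}
W(d)=\psi(qc)\lim_{L\to\infty}\sum_{m+|k|=L}d^m\frac{(q/d)_m}{(q)_m}G_k\prod_{s=1}^N\frac{1-ca_{M+s}}{1-ca_{M+s}q^{L-k_s}}.
\end{align}
Split the sum according to the first index $r$ at which $k_r$ is maximal.
In the $r$-th part use $m$ and $k'=(k_s)_{s\ne r}$ as summation variables.
We may take the limit termwise (Appendix \ref{app}).
For fixed $m$ and $k'$ we have $t_r\to0$, so that, with $t'=(t_s)_{s\ne r}$,
\[
G_k\to\frac{(-1)^{N-r}\Delta(t')\prod_{s\ne r}t_s\psi(t_s)}{\Delta(\tau)\prod_s\psi(\tau_s)},\qquad \prod_s(1-ca_{M+s}q^{L-k_s})\to1-Xq^m.
\]
Here $X=ca_{M+r}q^{|k'|}=\beta\prod_{s\ne r}t_s$.
By the $q$-Gauss sum \cite[(1.5.1)]{GR},
\[
\sum_{m\ge0}\frac{(q/d)_m}{(q)_m}\frac{d^m}{1-Xq^m}=\frac{{}_2\varphi_1(q/d,X;qX;d)}{1-X}=\frac{(q)_\infty(dX)_\infty}{(d)_\infty(X)_\infty}.
\]
As $d\beta=\alpha$, the remaining sum over $k'$ gives the $r$-th term of \eqref{alt}, with the factor stated in \eqref{intd}.
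\end{proof}

\begin{rem}
For $N=1$ we have $\Phi=(\alpha)_\infty/(\beta)_\infty$, and \eqref{intd} is Milne's summation.
For $N=2$ the pair $(\alpha,\beta)$ enters $\omega$ in the same way as the pairs $(a_j,b_j)$, and \eqref{intd} is \cite[Theorem 3.1]{N}.
Splitting a finite sum before taking a limit is Bailey's device, which is also used in \cite{N}.
The dependence on the product $t_1\cdots t_{N-1}$ is already visible in the finite sums of \cite{Kaji,Ro}.
\end{rem}

\subsection{A $q$-difference system}
In this subsection the independent variables are $a$, $b$ and $\xi$, so that a shift also moves $c$, $d$, $\alpha$ and $\beta$.
Let $\mathcal D$ be the algebra generated over $\C(a,b,\xi)$ by $T_{a_j}^{\pm1}$, $T_{b_j}^{\pm1}$ and $T_\xi^{\pm1}$.
The rank of a system is the dimension over $\C(a,b,\xi)$ of the quotient of $\mathcal D$ by the left ideal of the system.

\begin{defn}
The system $q$-$RP^{M,N}$ for an unknown function $f$ consists of the following equations.
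For any $N$ distinct pairs $(s_1,T_1),\dots,(s_N,T_N)$ chosen among the $2n$ pairs $(b_j,T_{b_j})$ and $(a_j/q,T_{a_j}^{-1}T_\xi^{-1})$,
\begin{align}
f&=\sum_{k=1}^N\frac{\prod_{m\ne k}s_m-\alpha}{\prod_{m\ne k}(s_m-s_k)}\,T_kf,\label{sysA}\\
f&=\sum_{k=1}^N\frac{\prod_{m\ne k}s_m-\beta/q}{\prod_{m\ne k}(s_m-s_k)}\,T_\xi T_kf.\label{sysB}
\end{align}
For any $S\subset\{1,\dots,n\}$ with $|S|=M+1$,
\begin{align}
(A-q^{N-1}B)\Bigl(1-\frac{b_S}\xi\Bigr)f=\sum_{j\in S}\ \prod_{k=1}^n(a_k-b_j)\prod_{m\in S\setminus\{j\}}\frac{b_m}{b_m-b_j}\cdot T_{b_j}^{-1}f.\label{sysC}
\end{align}
\end{defn}

\begin{thm}\label{thmsys}
Every $\Phi_J$ satisfies $q$-$RP^{M,N}$, and the rank of this system is $\binom{M+N-1}{M}$.
Moreover, every operator in $\mathcal D$ that annihilates $\Phi$ belongs to the left ideal of $q$-$RP^{M,N}$.
\end{thm}
\begin{proof}
\emph{Step 1: the equations.}
The system is symmetric in $a_1,\dots,a_n$, so it is enough to treat $\Phi$.
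Since $\psi(q^{-k}/a_j)=0$ for $k\ge0$, each $\int_0^{q/a_j}$ is a sum over the whole set $q^{\Z}/a_j$.
This set is invariant under all shifts, so shifts commute with integration.
Put $Q(s)=\prod_{i=1}^{N-1}(1-st_i)$ and $\bar t=t_1\cdots t_{N-1}$. Then
\[
T_k\omega=\frac{Q(s_k)}{1-\alpha\bar t}\,\omega,\qquad T_\xi T_k\omega=\frac{Q(s_k)}{1-\beta\bar t/q}\,\omega.
\]
Lagrange interpolation for the constant term and the leading coefficient of $Q$ gives, for any $\gamma$,
\[
1-\gamma\bar t=\sum_{k=1}^N\frac{\prod_{m\ne k}s_m-\gamma}{\prod_{m\ne k}(s_m-s_k)}\,Q(s_k).
\]
This proves \eqref{sysA} and \eqref{sysB}.

For \eqref{sysC} we use the series.
By Theorem \ref{thmd}, $\Phi=\sum_l\Omega_l$ for $|d|<1$, where $\Omega_l$ is the summand of $W(d)$ times $(1-q)^{N-1}(d)_\infty/((q)_\infty\Lambda)$.
Put $y_0=q^{-|l|}/c$ and
\[
Y(s)=\prod_{i=0}^M(1-s/y_i)=\sum_{k=0}^{M+1}(-s)^kE_k.
\]
Then $E_0=1$ and $E_{M+1}=1/\xi$.
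Under $T_{b_j}^{-1}$, the factors $(d)_\infty d^{|l|}$, $\Lambda^{-1}$, $P_{|l|}$ and $F_l$ are multiplied respectively by
\[
(1-d/q)q^{-|l|},\qquad\frac{1-cb_j}{\prod_r(1-b_j/a_{M+r})},\qquad\frac{1-cb_jq^{|l|}}{1-cb_j},\qquad\prod_{i=1}^M\frac{y_i-b_j}{a_i-b_j}.
\]
Therefore
\begin{align}\label{shiftOmega}
T_{b_j}^{-1}\Omega_l=\frac{A-q^{N-1}B}{\prod_k(a_k-b_j)}\,Y(b_j)\,\Omega_l.
\end{align}
Interpolate $Y(s)-\xi^{-1}\prod_{m\in S}(b_m-s)$, which has degree at most $M$, at the points $b_j$ $(j\in S)$, and put $s=0$. We get
\[
1-\frac{b_S}\xi=\sum_{j\in S}Y(b_j)\prod_{m\in S\setminus\{j\}}\frac{b_m}{b_m-b_j}.
\]
This proves \eqref{sysC} for $|d|<|q|$, and hence everywhere by analytic continuation.

\emph{Step 2: the upper bound.}
Let $\cM$ be the quotient of $\mathcal D$ by the left ideal of the system, and let $f$ be the class of $1$.
Let $\cM_m$ be the span of $T_b^\mu f=\prod_jT_{b_j}^{\mu_j}f$ with $\mu\in\Z_{\ge0}^n$, $|\mu|\le m$.
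All coefficients in \eqref{sysA}--\eqref{sysC} are nonzero.
So if $\mu_j>0$, $j\notin S$ and $|S|=N-1$, then \eqref{sysA} shows
\begin{align}\label{move}
T_b^\mu f\in\operatorname{span}\{T_b^{\mu-\mathbf e_j}f,\ T_b^{\mu-\mathbf e_j+\mathbf e_k}f\ (k\in S)\},
\end{align}
where $\mathbf e_j$ are the unit vectors.
Taking $S=\{1,\dots,N-1\}$ repeatedly, we find that $\cM_M$ is spanned by the $T_b^\mu f$ with $|\mu|\le M$ and $\mu$ supported in $S$.
Thus $\dim\cM_M\le\binom{M+N-1}M$.

We claim that $\cM_{M+1}=\cM_M$. Let $|\mu|=M+1$.
If some $\mu_j\ge2$, the support of $\mu$ has at most $M$ elements, and we can choose $S$ in \eqref{move} disjoint from it.
Modulo $\cM_M$, this replaces $\mu$ by multi-indices with larger support.
We may therefore assume that $\mu$ is the indicator vector of a set with $M+1$ elements.
Applying $T_b^\mu$ to \eqref{sysC} for this set gives $T_b^\mu f\in\cM_M$, and the claim follows.

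Shifts are bijective and semilinear.
Hence a finite-dimensional subspace that is stable under a shift is also stable under its inverse.
In particular $\cM_M$ is stable under all $T_{b_j}^{\pm1}$.
By \eqref{sysB} it contains $T_\xi^{-1}f$, and by \eqref{sysA} it contains $T_{a_j}^{-1}T_\xi^{-1}f$.
As shifts commute, $\cM_M$ is stable under all of them, and so $\cM=\cM_M$.

\emph{Step 3: the lower bound.}
For $\nu\in\Z_{\ge0}^M$ put $E^\nu=E_1^{\nu_1}\cdots E_M^{\nu_M}$ and $\langle E^\nu\rangle=\sum_l\Omega_lE^\nu$, with $|d|$ small.
By \eqref{shiftOmega} for $j=1,\dots,M$ and the Vandermonde determinant, each $\langle E_kE^\nu\rangle$ is a combination of $\langle E^\nu\rangle$ and the $T_{b_j}^{-1}\langle E^\nu\rangle$.
Hence $\langle E^\nu\rangle=\mathcal L_\nu\Phi$ for some $\mathcal L_\nu\in\mathcal D$ which is symmetric in $a$, with $\mathcal L_0=1$.
There are $\binom{M+N-1}M$ indices with $|\nu|\le N-1$.
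We show that the corresponding $\mathcal L_\nu\Phi$ are linearly independent.

Use the birational coordinates $a_j,b_j$ $(j<n)$, $d$, $u=1/a_n$ and $v=1/\xi$.
Let first $v\to0$, so that $c\to0$ and $1/y_0\to0$. Then let $u\to0$, so that $a_n,b_n\to\infty$. We obtain
\begin{align}\label{limE}
\frac{\mathcal L_\nu\Phi}{\Omega_0}\longrightarrow\sum_ld^{|l|}F'_l\prod_{k=1}^Me_k(y_1^{-1},\dots,y_M^{-1})^{\nu_k}=a_I^{1-N}\sum_l(q^{1-N}d)^{|l|}F'_l\,h_\nu(y).
\end{align}
Here $F'_l$ is $F_l$ formed with the first $n-1$ pairs $(a_j,b_j)$, $e_k$ is the elementary symmetric polynomial, and
\[
h_\nu(y)=(y_1\cdots y_M)^{N-1}\prod_{k=1}^Me_k(y_1^{-1},\dots,y_M^{-1})^{\nu_k}.
\]
The $h_\nu$ are linearly independent symmetric polynomials of degree at most $N-1$ in each variable.

Suppose that the $\mathcal L_\nu\Phi$ satisfy a nontrivial relation with polynomial coefficients.
Divide by the largest common power of $v$ and let $v\to0$, and then do the same with $u$.
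This yields a nontrivial relation among the limits \eqref{limE}, contradicting Lemma \ref{lemind} for $n-1$ pairs and $\zeta=q^{1-N}d$.

Thus the surjection $\cM\to\mathcal D\Phi$ has an image of dimension at least $\binom{M+N-1}M$.
By Step 2 it is an isomorphism, which proves the remaining assertions.
\end{proof}

\begin{rem}
For $N=2$ the last assertion shows that $q$-$RP^{M,2}$ implies all equations of the system $q$-$RP^M$ in \cite{N}.
The three-term relations of \cite{N} are also obtained from identities for the integrand, in the same way as \eqref{sysA} and \eqref{sysB}.
\end{rem}

\begin{thm}\label{thmbasis}
The $\Phi_J$ with $n\in J$ form a basis of the meromorphic solutions of $q$-$RP^{M,N}$ over the field of meromorphic functions invariant under all shifts.
\end{thm}
\begin{proof}
The matrix $\mathbf\Phi=(\mathcal L_\nu\Phi_J)_{|\nu|\le N-1,\,J\ni n}$ is square.
Its columns arise from $(\mathcal L_\nu\Phi)_\nu$ by permutations of $a_1,\dots,a_{n-1}$.
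Divide each column by the corresponding $\Omega_0$, take the limit \eqref{limE}, and let $d\to0$.
Up to nonzero column factors, we get the matrix of values of the $h_\nu$ at the $M$-element subsets of $\{a_1,\dots,a_{n-1}\}$.
This matrix is invertible.
Indeed, if a combination $h$ of the $h_\nu$ vanishes at all these points, then $\Delta h$ vanishes on $\{a_1,\dots,a_{n-1}\}^M$ and has degree at most $n-2$ in each variable, so $h=0$.
Hence $\det\mathbf\Phi\ne0$.

The $\mathcal L_\nu$ form a basis of $\cM$.
So for any solution $f$, the vector $\mathbf f=(\mathcal L_\nu f)_\nu$ satisfies the same first order system as the columns of $\mathbf\Phi$.
Therefore $\mathbf\Phi^{-1}\mathbf f$ is invariant under all shifts, and the component $\nu=0$ expresses $f$ by the $\Phi_J$.
\end{proof}

\section{A $q$-difference system for free argument}\label{secz}
Now $a$, $b$, $c$ and $z$ are the independent variables.
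We put $K=\C(a,b,c)$ and regard $W(z)$ as an element of $K[[z]]$.

\begin{thm}\label{thmorder}
Let $R=(M+1)\binom{M+N}{M}$.
The $q$-shifts of $W(z)$ in all the variables $a_j,b_j,c,z$ span a space of dimension $R$ over $K(z)$, with basis $W,T_zW,\dots,T_z^{R-1}W$.
In particular, $W(z)$ satisfies a linear $q$-difference equation in $z$ of order $R$ with rational coefficients, and none of lower order.
\end{thm}

We first construct an explicit first order system of size $R$, and then show that it cannot be reduced.

\subsection{Construction of the system}
Put $\kappa=A/B$, $\ell_j(y)=\cA(y)/(1-y/a_j)$ and $\rho_j=\cB(a_j)/\ell_j(a_j)$. Then
\begin{align}\label{lag}
\cB=\kappa\cA+\sum_{j=1}^n\rho_j\ell_j,\qquad y\,\ell_j=a_j(\ell_j-\cA),\qquad\sum_{j=1}^n\rho_j=1-\kappa.
\end{align}
Let $\ell=(\ell_j)_j$, $\rho=(\rho_j)_j$ and $\mathbf 1=(1,\dots,1)^{\mathrm T}$ be column vectors, and let $v_i=\sum_m\zeta^mw_i(m)\ell(a_iq^m)$.
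By \eqref{wrec} and \eqref{lag},
\[
\sum_m\zeta^mw_i(m)\cA(a_iq^m)=\zeta\sum_m\zeta^mw_i(m)\cB(a_iq^m)=\frac{\zeta}{1-\kappa\zeta}\,\rho^{\mathrm T}v_i.
\]
Hence $a_iT_\zeta v_i=\mathbf A_1(\zeta)v_i$, where
\[
\mathbf A_1(\zeta)=\operatorname{diag}(a_j)\Bigl(1-\frac\zeta{1-\kappa\zeta}\,\mathbf 1\rho^{\mathrm T}\Bigr),\qquad\det\mathbf A_1(\zeta)=A\,\frac{1-\zeta}{1-\kappa\zeta}.
\]

On the exterior algebra of $K^n$, let $\eta$ be left multiplication by $\mathbf 1$ and let $\iota$ be contraction with $\rho$.
Then $\iota^2=0$ and $\iota\eta+\eta\iota=1-\kappa$.
The space $\cG=\iota(\bigwedge^MK^n)$ has dimension $r=\binom{n-1}{M-1}$.
In this section $S$ runs over the $M$-element subsets of $\{1,\dots,n\}$, $\mathbf e_S$ is the standard basis of $\bigwedge^MK^n$, and $D\mathbf e_S=a_S\mathbf e_S$.
The series $\cF=v_1\wedge\dots\wedge v_M=\sum_L\cF_L\zeta^L$ satisfies
\begin{align}\label{wedge}
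a_IT_\zeta\cF=\mathbf A(\zeta)\cF,\qquad\mathbf A(\zeta)={\textstyle\bigwedge^M}\mathbf A_1(\zeta)=D\Bigl(1-\frac\zeta{1-\kappa\zeta}\,\eta\iota\Bigr).
\end{align}
Put $g=\frac\zeta{1-\kappa\zeta}\,\iota\cF=\sum_Lg_L\zeta^L$ and $x_L=a_Iq^L$. Then $g_L\in\cG$, $g_0=0$ and
\begin{align}\label{rec}
(1-x_LD^{-1})\cF_L=\eta g_L,\qquad g_{L+1}=\kappa g_L+\iota\cF_L.
\end{align}
So $g_{L+1}=C(x_L)g_L$ for $L\ge1$, where
\[
C(x)=\kappa+\iota(1-xD^{-1})^{-1}\eta\qquad\text{acting on }\cG.
\]
We have $C(0)=1$ and $C(\infty)=\kappa$.
By \eqref{lag}, $\ell(b_j)$ is an eigenvector of $\mathbf A_1(\infty)$ with eigenvalue $b_j$.
Using $\det(1+XY)=\det(1+YX)$, we get
\begin{align}\label{detC}
\det C(x)=\kappa^r\,\frac{\det(\mathbf A(\infty)-x)}{\det(D-x)}=\kappa^r\prod_S\frac{b_S-x}{a_S-x}.
\end{align}
We also have $P_{L+1}=p(x_L)P_L$, where
\[
p(x)=\prod_{j=1}^n\frac{1-a_jx/\xi}{1-x/\xi_j}=q^{-n}\kappa+\sum_{j=1}^n\frac{\pi_j}{1-x/\xi_j},\qquad\xi_j=\frac{\xi}{qb_j},
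\]
and the constants $\pi_j$ are defined by this expansion.

\begin{prop}\label{propz}
The vectors
\[
U=\sum_Lz^LP_L\cF_L,\qquad V_j=\sum_Lz^LP_L\frac{g_L}{1-x_L/\xi_j}\quad(1\le j\le n)
\]
have $\binom nM+nr=R$ components in total, and they satisfy
\begin{align}
&a_IT_zU=D(U-\eta\Gamma),\qquad a_IT_zV_j=\xi_j(V_j-\Gamma),\label{sysz}\\
&\Gamma=\frac{z}{1-q^{-n}\kappa^2z}\Bigl(\iota\,p(D)U+\sum_{j=1}^n\pi_jC(\xi_j)V_j\Bigr).\label{Gamma}
\end{align}
\end{prop}
\begin{proof}
With $\Gamma=\sum_Lz^LP_Lg_L$, the equations \eqref{sysz} follow from \eqref{rec} and the definition of $V_j$.
Put $Z_j=\sum_Lz^LP_L\cF_L/(1-x_L/\xi_j)$.
The first relation in \eqref{rec} gives $Z_j-\xi_jD^{-1}(Z_j-U)=\eta V_j$, that is,
\begin{align}\label{Z}
Z_j=(1-\xi_jD^{-1})^{-1}\eta V_j+(1-D/\xi_j)^{-1}U.
\end{align}
The second relation gives $\Gamma/z=q^{-n}\kappa(\kappa\Gamma+\iota U)+\sum_j\pi_j(\kappa V_j+\iota Z_j)$.
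Substituting \eqref{Z}, we obtain \eqref{Gamma}.
\end{proof}

Let $\cV$ be the span over $K(z)$ of the components of $U,V_1,\dots,V_n$.
It is stable under $T_z$, and $\dim\cV\le R$.

The maximal minors of $(\ell_j(y_i))$ form a basis of the skew-symmetric polynomials of degree less than $n$ in each variable.
So the symmetric polynomials $h$ of degree at most $N$ in each variable correspond bijectively to the linear forms $\lambda_h$ on $\bigwedge^MK^n$, by
\[
\lambda_h(\ell(y_1)\wedge\dots\wedge\ell(y_M))=\frac{\Delta(y)h(y)}{\Delta(a_1,\dots,a_M)}.
\]
We have $\lambda_h(\cF_L)=\sum_{|l|=L}F_lh(y)$.
Also $\lambda_h(\mathbf e_S)\ne0$ if and only if $h((a_i)_{i\in S})\ne0$.
From now on $h=h(x;y)$ denotes either $1$ or $\prod_i(1-xy_i/\xi)$, and
\[
W_h=\sum_Lz^LP_L\,\lambda_{h(x_L;\cdot)}(\cF_L).
\]
This is a combination of components of the vectors $T_z^kU$, so $W_h\in\cV$.
For the second choice of $h$ we have $W_h=W(z)\prod_{i=1}^M(1-ca_i)$.

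\subsection{Minimality}
Define a linear form on $\cG$, rational in $x$, by $\mu(x)=\lambda_{h(x;\cdot)}(1-xD^{-1})^{-1}\eta$.
For $L\ge1$ the coefficient of $z^L$ in $W_h$ is $P_L\mu(x_L)g_L$.

The residue of $\mu$ at $x=a_S$ is a nonzero multiple of the form $g\mapsto(\eta g)_S$, the coefficient of $\mathbf e_S$ in $\eta g$.
This form is nonzero, because its value at $\iota\mathbf e_S$ is $\sum_{j\in S}\rho_j$.
To see that this sum is nonzero, fix $j_0\in S$ and put $b_j=a_j$ for $j\ne j_0$; the sum becomes $1-a_{j_0}/b_{j_0}$.

\begin{lemm}\label{lemcyc}
\begin{itemize}
\item[(1)] If $\nu(x)$ is a linear form on $\cG$, rational in $x$, and $\nu(x_L)g_L=0$ for all large $L$, then $\nu=0$.
\item[(2)] The forms $\mu_k(x)=\mu(q^kx)C(q^{k-1}x)\cdots C(x)$ $(k\ge0)$ span the dual of $\cG\otimes K(x)$.
\end{itemize}
\end{lemm}
\begin{proof}
(1) Suppose $\nu\ne0$.
Multiplying by a scalar polynomial, we may assume that $\nu=\sum_{k=0}^m\nu_kx^k$ with $\nu_m\ne0$, and that $\nu(x_L)g_L=0$ for all $L\ge0$.
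Then $\sum_k\nu_k(a_IT_\zeta)^kg=0$.
By Lemma \ref{lemind} the components of $\cF$ are linearly independent over $K(\zeta)$. So \eqref{wedge} gives
\[
\sum_{k=0}^m\frac{q^k\zeta}{1-\kappa q^k\zeta}\,\nu_k\,\iota\,\mathbf A(q^{k-1}\zeta)\cdots\mathbf A(\zeta)=0.
\]
At $\zeta=q^{-m}/\kappa$ all the matrices $\mathbf A$ in this sum are regular and invertible.
Taking the residue there, we get $\nu_m\iota=0$. Hence $\nu_m=0$, a contradiction.

(2) Suppose that the common kernel $\mathcal Z$ of the $\mu_k$ has dimension $s>0$.
The polynomial vectors in $\mathcal Z$ form a direct summand of $\cG[x]$.
Let $z_1,\dots,z_s$ be a basis of it. Then $\mathbf z=z_1\wedge\dots\wedge z_s$ has coprime entries.
The residue of $\mu z_i=0$ at $a_S$ shows that $(\eta z_i(a_S))_S=0$ for every $S$, so $Cz_i$ is a polynomial.
Since $\mu_{k+1}(x)=\mu_k(qx)C(x)$, the vector $(Cz_i)(x/q)$ lies in $\mathcal Z$. Therefore
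\[
{\textstyle\bigwedge^s}C(x)\,\mathbf z(x)=\chi(x)\,\mathbf z(qx)
\]
with a scalar polynomial $\chi$.
At $x=0$ we find $\chi(0)=1$.
As $x\to\infty$ we find that $\chi$ is the constant $\kappa^sq^{-\deg\mathbf z}$.
This is impossible, since $\kappa$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmorder}]
\emph{Step 1: shifts in $z$.}
Suppose that $\sum_{k=0}^ez^k\,\Pi_k(a_IT_z)W_h=0$, with polynomials $\Pi_k$ over $K$ and $\Pi_0\ne0$.
We show that $\deg\Pi_0\ge R$.

For $m\in\Z$ define matrices $\hat C_m(x)$ and forms $u_m(x)$ by
\[
\hat C_0=1,\qquad\hat C_{m+1}(x)=p(q^mx)C(q^mx)\hat C_m(x),\qquad u_m(x)=\mu(q^mx)\hat C_m(x).
\]
For fixed $m$ and large $L$, the coefficient of $z^{L+m}$ in $W_h$ is $P_Lu_m(x_L)g_L$.
By Lemma \ref{lemcyc}(1), $\sum_k\Pi_k(q^{-k}x)u_{-k}(x)=0$.
Replacing $x$ by $q^mx$ and multiplying on the right by $\hat C_m(x)$, we get
\begin{align}\label{urec}
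\sum_{k=0}^e\Pi_k(q^{m-k}x)\,u_{m-k}(x)=0\qquad(m\in\Z).
\end{align}

The points $a_S$, $b_S$, $\xi_j$, $\xi/a_j$ are pairwise distinct modulo $q^\Z$.
Let $x_*$ be one of the $a_S$ or $\xi_j$.
By \eqref{detC}, $\mu$ and $(pC)^{\pm1}$ are regular at $q^kx_*$ for $k\ne0$.
So $u_m$ is regular at $x_*$ for $m<0$, and has at most a simple pole there for $m\ge0$.
Let $\bar u_m$ be its residue.
By \eqref{urec}, $\bar u_m$ is a combination of the $\bar u_{m'}$ with $m'<m$ unless $\Pi_0(q^mx_*)=0$.
Hence $\Pi_0$ has at least $\dim\operatorname{span}\{\bar u_m\}$ roots in $q^\Z x_*$.

If $x_*=a_S$, this dimension is at least $1$, since $\bar u_0\ne0$.
If $x_*=\xi_j$, then $\bar u_m$ is a nonzero multiple of $\mu_m(\xi_j)$ for $m\ge1$, and $C$ is invertible on $q^\Z\xi_j$.
By Lemma \ref{lemcyc}(2), the forms $\mu_k(q^m\xi_j)$ $(k\ge0)$ span $\cG^*$ for large $m$.
Since
\[
\mu_{m+k}(\xi_j)=\mu_k(q^m\xi_j)\,C(q^{m-1}\xi_j)\cdots C(\xi_j),
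\]
the dimension is $r$.
In total, $\deg\Pi_0\ge\binom nM+nr=R$.

It follows that $\dim\cV=R$, and that the $T_z^kW_h$ $(0\le k<R)$ form a basis of $\cV$ for both choices of $h$.

\emph{Step 2: shifts in the parameters.}
A shift $T$ commutes with $T_z$.
So by Step 1, $T^{\pm1}\cV=\cV$ as soon as $TW_1\in\cV$, where $W_1=\sum_lz^{|l|}P_{|l|}F_l$.
Up to a factor in $K^\times$, each operator below acts on $W_1$ by inserting the stated factor in the summand:
\[
\begin{array}{ll}
T_c:&p(x_{|l|}),\\[2pt]
T_{b_j}^{-1}:&(1-cb_jq^{|l|})\prod_i(1-y_i/b_j),\\[2pt]
T_{a_j}\ (j>M),\quad zT_{a_j}T_c\ (j\le M):&(1-ca_jq^{|l|})\prod_i(1-y_i/a_j).
\end{array}
\]
In the last case we have replaced $l_j$ by $l_j-1$; the inserted factor vanishes for $l_j=0$.
The first series is $\lambda_1(q^{-n}\kappa U+\sum_j\pi_jZ_j)$, which lies in $\cV$ by \eqref{Z}.
The others are combinations of components of $U$ and $T_zU$, because $N\ge1$.
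Thus $\cV$ is stable under all shifts.
\end{proof}

\begin{rem}
The passage from \eqref{wedge} to Proposition \ref{propz} is in the spirit of the $q$-middle convolution \cite{SY}.
The count of roots along $q$-orbits is modelled on van Hoeij's treatment of finite singularities of recurrences \cite{vH}.
\end{rem}

\section{Summary and discussions}\label{secsum}
For all $M,N\ge1$ we have obtained the following.
\begin{center}
\begin{tabular}{c|c|c|c}
argument&dimension of the integral&system&least possible rank\\\hline
free $z$&$N+1$&\eqref{sysz}, \eqref{Gamma}&$(M+1)\binom{M+N}{M}$\\[2pt]
$z=d$&$N-1$&\eqref{sysA}--\eqref{sysC}&$\binom{M+N-1}{M}$
\end{tabular}
\end{center}
The results of \cite{N} are the case $N=2$ of the second row.
For example, ${}_8W_7$ has rank $6$ for free argument and rank $2$ at the balanced value.
The following problems are not settled here.
\begin{itemize}
\item[(1)] The ranks are computed with the parameters as independent variables.
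We have not determined the special values at which they drop.
\item[(2)] Formula \eqref{intz} is proved for $|z|<\min(1,|d|)$.
If $|d|<1$, the rest of the unit disc is reached through the equation of Theorem \ref{thmorder}, and not through the integral itself.
\item[(3)] By Theorem \ref{thmbasis}, each $\Phi_J$ with $n\notin J$, and any other solution of $q$-$RP^{M,N}$, is a combination of the basis with pseudo-constant coefficients.
It would be interesting to extend the theta function formulas of \cite{FN} to solutions for $N\ge3$.
\item[(4)] We do not know whether the elliptic series of \cite{KN} satisfy analogous systems.
\end{itemize}

\appendix
\section{Appendix}\label{app}
We check convergence and the termwise limits.
If no factor vanishes, $|(x)_k|$ is bounded above and below by positive constants independent of $k\ge0$, locally uniformly in $x$.
Hence $F_l$, $P_L$ and $1/(1-ca_jq^e)$ $(e\ge0)$ are bounded.
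Since $|t_r-t_s|\le\mathrm{const}\cdot|q|^{\min(k_r,k_s)}$, we also have
\[
|G_k|\le\mathrm{const}\cdot|q|^{\sum_{r<s}\min(k_r,k_s)}.
\]
So \eqref{defW} converges absolutely for $|z|<1$, and \eqref{serz} for $|z|<\min(1,|d|)$.
The integrals $\Phi_J$ converge locally uniformly away from the poles of their terms, because $\omega$ is bounded on the summation set and the Jackson measure decays geometrically.

If $k_r$ is maximal, then $|G_k|\le\mathrm{const}\cdot|q|^{|k'|}$.
Thus the terms in the $r$-th part of \eqref{lim} are bounded by $\mathrm{const}\cdot|d|^m|q|^{|k'|}$, uniformly in $L$.
Tannery's theorem applies for $|d|<1$.

Finally, $|E_k|\le\mathrm{const}\cdot|q|^{-|l|}$, so $\langle E^\nu\rangle$ converges for $|d|<|q|^{|\nu|}$.
In each of the two successive limits in \eqref{limE}, the moving $q$-shifted factorials have arguments tending to $0$, and so they are uniformly bounded above and below.
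The terms are therefore bounded by $\mathrm{const}\cdot|q^{1-N}d|^{|l|}$, and Tannery's theorem applies for $|d|<|q|^{N-1}$.

\end{document}
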